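# A short proof that the Cantor fan admits a transitive homeomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banič, Erceg, Kennedy, Mouron and Nall proved that the Cantor fan admits a transitive homeomorphism. We give a half-page proof. The homeomorphism is $(x,u)\mapsto(\sigma x,u+x_0)$, where $\sigma$ is the shift over the compact alphabet $\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$. It is mixing because every rational number is a sum of copies of a single letter. The same idea gives a short proof of their second theorem: some transitive map of the Cantor fan has the Lelek fan as its inverse limit.

## 1. Introduction

A continuous self-map $f$ of a space is *transitive* if, for all nonempty open sets $U,V$, we have $f^n(U)\cap V\ne\emptyset$ for some $n\ge0$. It is *mixing* if this holds for all sufficiently large $n$.

A *Cantor fan* is a space homeomorphic to the union of the segments from $(0,0)$ to $(c,-1)$, where $c$ ranges over a Cantor set in $[0,1]$. A point of a continuum is an *endpoint* if it is an end of every arc in the continuum that contains it. A *Lelek fan* is a nondegenerate continuum that embeds in a Cantor fan and has a dense set of endpoints.

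Banič, Erceg, Kennedy, Mouron and Nall proved the following [1, Theorems 1.1 and 1.2].

**Theorem A.** *There is a transitive homeomorphism on the Cantor fan.*

**Theorem B.** *There is a transitive map $f$ on a Cantor fan $Y$ such that $\varprojlim(Y,f)$ is a Lelek fan. In addition, the shift on $\varprojlim(Y,f)$ is a transitive homeomorphism.*

### Previous work

The simplest proofs of Theorem A that I know of are the four in [1]. They are of two kinds.

- **Skew products.** The first two proofs use three interval homeomorphisms over a shift on three symbols. Two approximation lemmas show that compositions of these maps have dense orbits. A transitive point of the one-sided system is then built by induction. An inverse limit makes the system invertible, and a quotient of that inverse limit is identified with the fan.
- **Mahavier products.** The other two proofs use spaces of orbits of closed relations. They need a transitivity criterion for such spaces, a transfer from one-sided to two-sided products, and an identification of the resulting space. They also need the density of $\{2^m/3^n\}$ in $[0,\infty)$, which is deduced from the minimality of irrational rotations.

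The proof of Theorem B in [1] uses a different relation, another density lemma, and an auxiliary notion called $\sigma$-transitivity.

The same authors later used their criterion and the density of $\{2^m/3^n\}$ to treat uncountably many smooth fans [2]. They obtained mixing homeomorphisms of the Cantor and Lelek fans in [3], which also studies chaos on these spaces. For the Lelek fan, see also Banič, Erceg and Kennedy [4], Oprocha [5], and the general lifting theorems of Činč, Darji and Vejnar [6].

Maps of the form $(x,u)\mapsto(Tx,u+\varphi(x))$ are the classical *cylindrical cascades*. Sidorov [7] proved a general existence theorem for transitive cascades over transitive bases. Compactifying such a cascade over a Cantor set is another route to Theorem A, but it leaves all the work to the cited theorem.

### What is new

The contribution is two explicit maps and direct proofs that they establish Theorems A and B. The proofs also give mixing, and dense periodic points in Theorem A. I do not claim these stronger existence statements as new.

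The simplification comes from replacing a finite alphabet by the convergent sequence
$$A=\{0,\ \pm1,\ \pm\tfrac12,\ \pm\tfrac13,\ \dots\}\subset\mathbb R .$$
The sequences over $A$ still form a Cantor set, but now
$$\text{every rational number equals } pa \text{ for some integer } p\ge0 \text{ and some } a\in A. \tag{1}$$
So a walk with steps in $A$ can go from any rational number to any other *exactly*, and nothing has to be approximated. The proof of Theorem A uses no approximation lemma, irrational rotation, inductive construction, inverse limit or closed relation. It writes down one orbit from $U$ to $V$.

Two ideas are taken from [1]: collapsing one end of a skew product over a shift, and recognizing endpoints of an inverse limit by a coordinate that reaches the end of its interval. Concatenating words is the standard way to show that a full shift is mixing.

### Notation

Let $\mathbb N=\{0,1,2,\dots\}$. Give $A$ the topology it inherits from $\mathbb R$. The products $A^{\mathbb Z}$ and $A^{\mathbb N}$ are compact, metrizable, totally disconnected and without isolated points. By Brouwer's characterization, they are Cantor sets. On both, $\sigma$ denotes the shift, $(\sigma x)_i=x_{i+1}$. In a sequence, $a^p$ denotes $p$ consecutive copies of the letter $a$.

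Let $C$ be a Cantor set and let $J$ be $[-\infty,\infty]$ or $[0,\infty]$. Write $F(C,J)$ for $C\times J$ with $C\times\{\infty\}$ collapsed to a point $v$. We call $u$ the *height* of $(c,u)$.

The space $F(C,J)$ is a Cantor fan. Indeed, place $C$ in $[0,1]$ and take a homeomorphism $\lambda\colon J\to[0,1]$ with $\lambda(\infty)=0$. Then $(c,u)\mapsto\lambda(u)\cdot(c,-1)$ induces a continuous bijection from the compact space $F(C,J)$ onto the planar fan.

## 2. Proof of Theorem A

**Theorem 1.** *On the Cantor fan $X=F(A^{\mathbb Z},[-\infty,\infty])$, the formula*
$$h(x,u)=(\sigma x,\ u+x_0)$$
*defines a mixing homeomorphism.*

*Proof.* On $A^{\mathbb Z}\times[-\infty,\infty]$ the formula is continuous, with continuous inverse $(x,u)\mapsto(\sigma^{-1}x,\,u-x_{-1})$. Both maps preserve $A^{\mathbb Z}\times\{\infty\}$, so $h$ is a homeomorphism of $X$.

Let $U,V\subset X$ be nonempty and open. Pick $(x,r)\in U$ and $(y,s)\in V$ with $r,s$ rational. By the definition of the product topology, there is $m\ge1$ such that

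- $(z,r)\in U$ whenever $z_i=x_i$ for $-m\le i<m$, and
- $(z,s)\in V$ whenever $z_i=y_i$ for $-m\le i<m$.

By (1), there are $p\ge0$ and $a\in A$ with
$$r+(x_0+\dots+x_{m-1})+pa+(y_{-m}+\dots+y_{-1})=s .$$
For any $k\ge0$, let
$$z=\ \dots0\,0\ \ x_{-m}\dots x_{m-1}\ \ a^p\ \ 0^k\ \ y_{-m}\dots y_{m-1}\ \ 0\,0\dots,$$
with $x_0$ in position $0$. Then $y_0$ is in position $n=2m+p+k$. Hence $(z,r)\in U$ and
$$h^n(z,r)=(\sigma^nz,\ r+z_0+\dots+z_{n-1})=(\sigma^nz,\ s)\in V .$$
Thus $h^n(U)\cap V\neq\emptyset$ for every $n\ge 2m+p$. ∎

This completes the proof of Theorem A.

**Remark 1.** The periodic points of $h$ are dense. With $U,x,r,m$ as above, use (1) to write $-(x_{-m}+\dots+x_{m-1})=pa$. Let $z$ repeat the word $x_{-m}\dots x_{m-1}a^p$ periodically, with $x_0$ in position $0$. The letters of one period sum to zero, so $(z,r)\in U$ is periodic.

**Remark 2.** For this formula, the infinite alphabet is what removes the need for irrational numbers. A finite set of pairwise commensurable steps lies in some $c\mathbb Z$ with $c>0$. Finite heights are then invariant modulo $c$, and transitivity fails. A side effect is that $h$ has infinite entropy, since at height $-\infty$ it contains the full shift on any finite number of symbols.

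## 3. Proof of Theorem B

We use the same walk, but keep it in $[0,\infty]$ by never letting a step remove more than half of the height. For $a\in A$ and $u\in[0,\infty]$, put
$$g_a(u)=\max\{u+a,\ u/2\}.$$
This is an injective variant of Lindley's recursion $u\mapsto\max\{u+a,0\}$ [8].

**Theorem 2.** *On the Cantor fan $Y=F(A^{\mathbb N},[0,\infty])$, the formula*
$$f(x,u)=(\sigma x,\ g_{x_0}(u))$$
*defines a mixing continuous surjection. Its inverse limit*
$$L=\{(\xi_0,\xi_1,\dots)\in Y^{\mathbb N}:\ \xi_k=f(\xi_{k+1})\text{ for all }k\}$$
*is a Lelek fan, and the shift $S(\xi_0,\xi_1,\dots)=(\xi_1,\xi_2,\dots)$ is a mixing homeomorphism of $L$.*

We use two textbook facts [9, Chapter II]. An inverse limit of continua is a continuum. The sets $[V]_m=\{\xi\in L:\xi_m\in V\}$, with $m\ge0$ and $V\subset Y$ open, form a base for its topology.

*Proof.* The map $(a,u)\mapsto g_a(u)$ is continuous. Each $g_a$ is strictly increasing, fixes $\infty$, and sends rationals to rationals. Also, $g_0$ is the identity. In particular, $f$ is well defined and continuous, and $f^{-1}(v)=\{v\}$.

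The following statement takes the place of (1).

> $(*)$ For rationals $r\ge0$ and $s>0$, there is a finite word $w$ such that $f^{|w|}(wy,r)=(y,s)$ for all $y\in A^{\mathbb N}$.

To see this, let $q\ge1$ be a common denominator of $r$ and $s$, so that $s\ge1/q$. We have $g_{1/q}(j/q)=(j+1)/q$ for $j\ge0$, and $g_{-1/q}(j/q)=(j-1)/q$ for $j\ge2$. So we can take $q|s-r|$ copies of the letter $1/q$ if $s\ge r$, and of $-1/q$ otherwise.

**Step 1: $f$ is mixing and onto.** Given nonempty open $U,V\subset Y$, pick $(x,r)\in U$ and $(y,s)\in V$ with $r,s$ positive rationals. Choose $m$ so that $(z,r)\in U$ whenever $z$ begins with $x_0\dots x_{m-1}$. The height $r'$ of $f^m(x,r)$ is rational, so $(*)$ gives a word $w$ leading from $r'$ to $s$. For every $k\ge0$,
$$f^{m+|w|+k}(x_0\dots x_{m-1}\,w\,0^k\,y,\ r)=(y,s).$$
Hence $f$ is mixing. Its image is therefore dense, and it is compact, so $f$ is onto.

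**Step 2: $L$ embeds in the Cantor fan $X$.** If $\xi\in L$ is not $(v,v,\dots)$, then no $\xi_k$ equals $v$. So there are a unique $x\in A^{\mathbb Z}$ and unique heights $u_k\in[0,\infty)$ with
$$\xi_k=(x_{-k}x_{-k+1}\dots,\ u_k)\qquad(k\ge0).$$
These heights satisfy
$$u_0=g_{x_{-1}}\circ\dots\circ g_{x_{-k}}(u_k). \tag{2}$$
Define $\Phi\colon L\to X$ by $\Phi(\xi)=(x,u_0)$ and $\Phi(v,v,\dots)=v$. Since the maps $g_a$ are injective, (2) shows that $(x,u_0)$ determines every $u_k$. So $\Phi$ is injective.

Away from $(v,v,\dots)$, the height $u_0$ and each letter $x_i$ depend continuously on a single coordinate of $\xi$, so $\Phi$ is continuous there. It is continuous at $(v,v,\dots)$ because $\Phi(\xi)$ and $\xi_0$ have the same height, and in either fan a sequence tends to $v$ exactly when its heights tend to $\infty$. As $L$ is compact, $\Phi$ is an embedding.

**Step 3: the endpoints of $L$ are dense.** First suppose that $\xi\in L$ has $u_k=0$ for some $k$. By (2) and monotonicity, $\Phi(\xi)$ is the lowest point of $\Phi(L)$ on the ray $\{x\}\times[-\infty,\infty)$. If it were an interior point of an arc in $\Phi(L)$, a short subarc around it would miss $v$. Since $A^{\mathbb Z}$ is totally disconnected, that subarc would lie in this ray, and so it would contain lower points. This is impossible, so $\xi$ is an endpoint of $L$.

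Now take a nonempty basic set $[V]_m$. Pick $(y,s)\in V$ with $s$ a positive rational, and use $(*)$ to get a word $w$ leading from $0$ to $s$. Under $f$,
$$\dots\mapsto(00wy,0)\mapsto(0wy,0)\mapsto(wy,0)\mapsto\dots\mapsto(y,s)\mapsto\dots\mapsto f^m(y,s).$$
Read from right to left, this is a point of $[V]_m$ with a coordinate of height $0$. It is therefore an endpoint, and it differs from $(v,v,\dots)$. So $L$ is a nondegenerate continuum with dense endpoints. By Step 2, it is a Lelek fan.

**Step 4: $S$ is a mixing homeomorphism.** The map $S$ is continuous, with continuous inverse $\xi\mapsto(f(\xi_0),\xi_0,\xi_1,\dots)$. Let $[U]_l$ and $[V]_m$ be nonempty basic sets. For every large $n$, Step 1 gives $\eta\in V$ with $f^{n+m-l}(\eta)\in U$. Since $f$ is onto, some $\xi\in L$ has $\xi_{n+m}=\eta$. Then $\xi\in[U]_l$ and $S^n(\xi)\in[V]_m$. ∎
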